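\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\erf}{erf}
\numberwithin{equation}{section}

\begin{document}

\title[The exact constants in rough elastic contact]{The exact constants in the area--load law of rough elastic contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Signorini problem, Gaussian random surfaces, real contact area, Persson's theory}
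\subjclass[2020]{74M15, 35R35, 60G60}

\begin{abstract}
We study an elastic half-space pressed against a Gaussian rough surface. For the ratio $\kappa$ of contact area to normalized load, Bush, Gibson and Thomas predicted the value $\sqrt{2\pi}$ and Persson the value $\sqrt{8/\pi}$. We prove that each prediction is asymptotically exact for the full Signorini problem, the first at vanishing load and the second when the slope is spread over many scales. In both cases we identify the distribution of the pressure, and we obtain an explicit formula for a crossover between them.
\end{abstract}

\maketitle

\section{Introduction}

Two nominally flat solids touch on only a small fraction $A$ of their interface. That this fraction is roughly proportional to the load is the usual explanation of Amontons' law of friction, and attempts to derive the proportionality from elasticity go back to Archard \cite{Archard} and to Greenwood and Williamson \cite{GW}.

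The standard model is a frictionless elastic half-space with plane strain modulus $E^*$, pressed with mean pressure $p_0$ against a rigid surface whose height $\psi$ is a stationary Gaussian field \cite{Nayak}. Put $F=2p_0/E^*$. By Boussinesq's formula \cite{Johnson}, the normal displacement $u$ and the contact pressure $p$, measured in units of $E^*/2$, solve
\begin{equation}\label{eq:sig}
 p=F+(-\Delta)^{1/2}u,\qquad u\ge\psi,\qquad p\ge0,\qquad p\,(u-\psi)=0\qquad\text{in }\RR^2 .
\end{equation}
With $\sigma$ the root mean square slope of $\psi$, the quantity of interest is
\[
 \kappa:=\frac{A E^*\sigma}{p_0}=\frac{2A\sigma}{F}.
\]

There are two competing theories for $\kappa$. Bush, Gibson and Thomas \cite{BGT} replace the surface by a collection of paraboloids that do not interact, and find $\kappa\to\sqrt{2\pi}\approx2.51$ as the load vanishes. Persson \cite{Persson} assumes that the pressure at a point diffuses as finer roughness is resolved, and is absorbed at zero. This gives $A=\erf(F/\sqrt2\sigma)$, hence $\kappa=\sqrt{8/\pi}\approx1.60$ at small loads.

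Both theories rest on uncontrolled approximations. The first ignores the long range of elastic forces, and its linear regime is confined to extremely small loads \cite{CB}. The second uses the diffusion coefficient of complete contact in partial contact \cite{MG}. It is the leading term of a formal cumulant expansion \cite{Muser}, but simulations show a drift at small pressures and a large flux of points returning to contact, and its accuracy has been attributed to a cancellation of errors \cite{DPM}. Computed values of $\kappa$ lie mostly between the two predictions and depend on the spectrum and the load \cite{HPMR,PDM,YAM}. A hierarchical substitute for the half-space can be solved exactly, but it overestimates the area \cite{Ciavarella}. To our knowledge, neither constant has been derived from \eqref{eq:sig} in any regime. We derive both.

\begin{thm*}[Theorems \ref{thm:P}--\ref{thm:cross} (abridged)]
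\begin{enumerate}[label=(\roman*)]
\item Suppose that the mean square slope of each octave of wavenumbers is small compared to $F^2$ plus that of the coarser octaves. Then Persson's area and pressure distribution hold with small relative error, however small $A$ is.
\item For every smooth isotropic Gaussian surface, $\kappa\to\sqrt{2\pi}$ as $F\to0$.
\item Suppose that a fraction $\vartheta$ of $\sigma^2$ comes from a fixed surface as in (ii), and that the rest is spread over many octaves finer than its contact spots. Then
\[
 \kappa\to\sqrt{8/\pi}\,\bigl(1-(1-4/\pi^2)\vartheta\bigr)^{-1/2}.
\]
\end{enumerate}
\end{thm*}

In particular there is no universal value of $\kappa$. For self-affine surfaces with Hurst exponent near one, the limits of small load and of infinite bandwidth do not commute.

The proofs use the sign of the contact force together with the balance of forces, $\EE p=F$. At a contact point the pressure is at most the pressure $q=F+(-\Delta)^{1/2}\psi$ of complete contact, which is the Lewy--Stampacchia inequality \cite{LS}. Since $p\ge0$, certain averages of $q$ around that point are also nonnegative at every scale. As functions of the scale these averages are close to a Brownian motion, as in the excursion set method of cosmology \cite{BCEK}. So $p$ is approximately bounded above by an absorbed Brownian motion. Both have mean $F$, and the bound must therefore be nearly an equality.

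This argument alone is useless when $A$ is very small. We iterate it over blocks of scales, and control the points close to contact by observing that the pressure is a concave function of the surface. For (ii) we condition on contact at the origin, show that the contact forces converge to those of Hertz, and prove that the distant contacts do not react to a change in the height of the nearby peak.

\subsection{Structure of the paper}
Section \ref{sec:model} contains the assumptions and the precise results. Section \ref{sec:pressure} collects properties of the contact pressure. In Section \ref{sec:step} we determine the effect of adding one block of scales. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:phys} applies them to self-affine surfaces.

\subsection{Notation}
We write $\Lambda=(-\Delta)^{1/2}$, $\jx=(1+|x|^2)^{1/2}$, and $D_r(x)$ for the disc of radius $r$ around $x$, with $D_r=D_r(0)$. The Poisson kernel
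\[
 P_z(x)=\frac{z}{2\pi(|x|^2+z^2)^{3/2}}
\]
has symbol $e^{-z|\xi|}$. We abbreviate $P_zf=P_z*f$ and $\|f\|_*=\int|f|P_1\,dx$. The fundamental solution of $\Lambda$ is $\Gamma(x)=1/(2\pi|x|)$.

The space $\Y$ consists of the continuous functions that are $O(\jx^{1/2})$. The space $\X$ consists of the smooth functions whose derivatives of all orders $\ge0$ are $o(\jx^{1/2})$. On the real line, $\gamma_v$ is the centred normal density of variance $v$ and $\upsilon_a$ is the uniform density on $[-a,a]$. Both are read as a Dirac mass when the index is zero.

\section{Modelling of rough contact and statement of the main results}\label{sec:model}

\subsection{Gaussian surfaces}
A \emph{surface} is a centred stationary Gaussian field $\psi$ on $\RR^2$ with covariance
\[
 c(x)=\EE[\psi(x)\psi(0)]=\int e^{i\xi\cdot x}\,S(d\xi),
\]
where $S(\{0\})=0$ and $S$ has finite moments of all orders. Then $\psi\in\X$ almost surely, and $\sup|\psi|/\jx^{1/2}$ has finite moments. Periodic and anisotropic fields are allowed.

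The \emph{slope spectrum} $\nu=\nu_\psi$ is the image of $|\xi|^2S(d\xi)$ under $\xi\mapsto|\xi|$. Its total mass is
\[
 \sigma^2=\EE|\nabla\psi(0)|^2=\EE(\Lambda\psi(0))^2 .
\]

\begin{definition}
Let $\psi\in\X$ and $F>0$. A \emph{solution} of \eqref{eq:sig} is a function $u\in\Y$ such that the distribution $p=F+\Lambda u$ is a continuous function and \eqref{eq:sig} holds at every point. Its \emph{gap} is $g=u-\psi$.
\end{definition}

There is exactly one solution (Lemma \ref{lem:sol}). We write $u[\psi]$, $p[\psi]$ and $g[\psi]$ when the surface needs to be specified. The \emph{contact area} and the \emph{pressure profile} are
\[
 A=\PP\bigl(g(0)=0\bigr),\qquad \rho(\lambda)=\frac1{2F}\,\PP\bigl(p(0)>|\lambda|\bigr),\quad\lambda\in\RR .
\]
If $\psi$ is ergodic, $A$ is almost surely the fraction of the plane in contact. We will see that $\EE p(0)=F$, so that $\rho$ is a probability density.

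The profile is convenient because it turns Persson's diffusion into a convolution. Let $Y\ge0$ be a random variable, $B$ an independent standard Brownian motion, and
\begin{equation}\label{eq:abs}
 Y^t=(Y+B_t)\,\one\{Y+B_a>0\text{ for all }a\in[0,t]\}.
\end{equation}
Optional stopping and the reflection principle give
\begin{equation}\label{eq:refl}
 \EE Y^t=\EE Y,\qquad \PP(Y^t>|\lambda|)=\PP(Y>|\lambda-B_t|).
\end{equation}
Persson's theory takes $Y=F$ and $t=\sigma^2$. It therefore predicts $\rho=\upsilon_F*\gamma_{\sigma^2}$, and $A=2F\rho(0)=\erf(F/\sqrt2\sigma)$.

\subsection{Statement of the main results}
The small parameter of the first theorem is defined by
\[
 \delta(\psi,F)^2=\sup_{r>0}\frac{\nu([r,2r])}{F^2+\nu([0,2r])}.
\]

\begin{thm}\label{thm:P}
For every $\e>0$ there is $\delta_0>0$ such that, for every surface with $\sigma>0$ and every load with $\delta(\psi,F)\le\delta_0$,
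\[
 \left|\frac{A}{\erf(F/\sqrt2\sigma)}-1\right|\le\e,\qquad \|\rho-\upsilon_F*\gamma_{\sigma^2}\|_{L^1(\RR)}\le\e .
\]
\end{thm}

No lower bound on $F/\sigma$ is imposed. For the second theorem we assume
\begin{equation}\label{eq:iso}
 c(x)\to0\ \text{ as }|x|\to\infty,\qquad \EE[\nabla\psi(0)\otimes\nabla\psi(0)]=\tfrac12\sigma^2I\neq0 .
\end{equation}
Every nonzero isotropic surface satisfies \eqref{eq:iso}, since its covariance is an average of Bessel functions $J_0(r|x|)$ with $r>0$.

\begin{thm}\label{thm:BGT}
Let $\psi$ be a surface satisfying \eqref{eq:iso}. As $F\to0$,
\[
 \kappa\to\sqrt{2\pi}\qquad\text{and}\qquad \rho\to\gamma_{4\sigma^2/\pi^2}\ \text{ in }L^1(\RR).
\]
\end{thm}

\begin{thm}\label{thm:cross}
Let $\phi$ be a surface satisfying \eqref{eq:iso}, with root mean square slope $\sigma_0$. For each $F$ let $\chi_F$ be a surface independent of $\phi$, whose slope spectrum $\nu_F$ has fixed mass $\sigma_1^2>0$ and is carried by $[k_F,\infty)$. Assume that, as $F\to0$,
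\[
 k_F/\sqrt{\log(1/F)}\to\infty,\qquad \sup_{r>0}\nu_F([r,2r])\to0 .
\]
Then, for $\psi=\phi+\chi_F$ and $v=4\sigma_0^2/\pi^2+\sigma_1^2$,
\[
 \kappa\to\sqrt{\frac8\pi\cdot\frac{\sigma_0^2+\sigma_1^2}{v}}\qquad\text{and}\qquad\rho\to\gamma_v\ \text{ in }L^1(\RR).
\]
\end{thm}

\subsection{Outlook}
Two questions are not settled here.
\begin{itemize}
\item \textbf{Fixed Hurst exponent:} We determine the infinite bandwidth limit for self-affine surfaces at $H=1$ and as $H\uparrow1$. We do not determine $\kappa$ in that limit for a fixed $H<1$.
\item \textbf{Rates:} The theorems are asymptotic, and the proofs give no error bounds of practical size.
\end{itemize}

\section{Contact pressures, their averages, and log-concavity}\label{sec:pressure}

\subsection{The contact problem}
We call $v\in\Y$ a \emph{supersolution} if $P_zv\le v+Fz$ for all $z>0$. Mollifying and using $v-P_zv=\int_0^zP_y\Lambda v\,dy$, we see that this is equivalent to $F+\Lambda v\ge0$ in distributions. It is also equivalent to the superharmonicity in $\RR^3$ of
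\[
 W_v(x,z)=P_{|z|}v(x)-F|z|,
\]
because $-\Delta W_v$ is the measure $2(F+\Lambda v)$ on the plane $\{z=0\}$.

We use Caffarelli's regularity theorem \cite{Caf}; see also \cite[Section 3]{FR}. Let $W$ be continuous, superharmonic and even in $z$ in the unit ball of $\RR^3$. Suppose that $W\ge f$ on the plane, where $f\in C^2$, and that $W$ is harmonic outside $\{z=0,\ W=f\}$. Then, for a universal $\alpha>0$,
\begin{equation}\label{eq:caf}
 \|W\|_{C^{1,\alpha}(\{|(x,z)|\le1/2,\ z\ge0\})}\le C\bigl(\|W\|_{L^\infty}+\|f\|_{C^2}\bigr).
\end{equation}

\begin{lem}\label{lem:sol}
For $\psi\in\X$ and $F>0$, problem \eqref{eq:sig} has a unique solution $u$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a supersolution and $v\ge\psi$ on $\{u=\psi\}$, then $v\ge u$ everywhere.
\item For each $x$, the map $\psi\mapsto u[\psi](x)$ is convex, and $|u[\psi+h]-u[\psi]|\le\|h\|_\infty$.
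\item For $z>0$,
\begin{equation}\label{eq:pbar}
 \bar p_z:=F+\frac{u-P_zu}{z}=\frac1z\int_0^zP_yp\,dy\ge0 .
\end{equation}
\item If $\psi$ is a surface, then $u$ and $p$ are stationary and $\EE p(0)=\EE\bar p_z(0)=F$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: Existence.} By scaling, $|\Lambda(R^2+|x|^2)^{a/2}|\le C_aR^{a-1}$ for $0<a<1$. Let $M=\sup|\psi|/\jx^{1/2}$. Then $M(R^2+|x|^2)^{1/4}$ is a supersolution above $\psi$ if $R=1+CM^2/F^2$. The infimum $u$ of all supersolutions above $\psi$ therefore satisfies
\begin{equation}\label{eq:growth}
 |u|\le C(M+M^2/F)\jx^{1/2}.
\end{equation}

Choose $M'$ with $\psi(x+y)\le\psi(x)+|y|M'\jx^{1/2}$ for $|y|\le1$, and a supersolution $v_1\ge\psi+M'\jx^{1/2}$. If $v\ge\psi$ is a supersolution, then $(1-|y|)v+|y|v_1$ is a supersolution above $\psi(\cdot+y)$. Hence $u(x+y)\le u(x)+|y|(v_1-\psi)(x)$. So $u$ is continuous, and it is itself a supersolution.

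Suppose $u(x)>\psi(x)$, and replace $W_u$ in a small ball around $(x,0)$ by the harmonic function with the same boundary values. The result $W'\le W_u$ is superharmonic and has a trace $v\ge\psi$. The maximum principle gives $W_v\le W'$, with equality on the plane, so $W_v$ is superharmonic. By minimality $v=u$, and thus $W_u$ is harmonic near $(x,0)$. Now \eqref{eq:caf} shows that $p=-\partial_zW_u(\cdot,0^+)$ belongs to $\Y$, and $u$ is a solution.

\emph{Step 2: Comparison.} Let $u$ be any solution and $v$ as in (i). Choose $R$ and a constant $b_0$ such that $b=b_0+(R^2+|x|^2)^{3/8}$ satisfies $b\ge u$ and $|\Lambda b|\le F/2$. For $\e>0$, the function $w=(1+\e)u-\e b-v$ tends to $-\infty$ at infinity and is nonpositive on $\{u=\psi\}$. Near a positive maximum point $x$ of $w$ we would have $\Lambda u=-F$, and so
\[
 0\le\limsup_{z\to0}\frac{(w-P_zw)(x)}z\le-(1+\e)F+\frac{\e F}2+F<0 .
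\]
Thus $w\le0$. Letting $\e\to0$ proves (i), and with it uniqueness.

\emph{Step 3: The remaining properties.} Supersolutions form a convex set that is invariant under adding constants. This gives (ii). Property (iii) follows by mollification. By (ii) and \eqref{eq:growth}, $u(x)$ is a continuous function of $\psi\in\X$, and it is integrable when $\psi$ is a surface. Uniqueness gives stationarity, and taking expectations in \eqref{eq:pbar} gives (iv).
\end{proof}

\subsection{A concave substitute for the pressure}
Let $q=F+\Lambda\psi$. For $z>0$ define
\[
 \Pi_z[\psi]=q(0)-\frac{P_zg(0)}z,\qquad L_z\psi=\Lambda\psi-\frac{\psi-P_z\psi}z .
\]
The symbol of $L_z$ is $|\xi|\,\omega(z|\xi|)$, where $\omega(r)=1-(1-e^{-r})/r$ satisfies
\begin{equation}\label{eq:omega}
 0\le\omega(r)\le\min(1,r/2),\qquad 1-\omega(r)\le1/r .
\end{equation}

\begin{lem}\label{lem:Pi}
\begin{enumerate}[label=(\roman*)]
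\item $\Pi_z$ is nondecreasing in $z$, and $\Pi_z\le q(0)$. Its limit $\Pi_0$ as $z\to0$ equals $p(0)$ if $g(0)=0$, and $-\infty$ otherwise.
\item For $z>0$ we have $\Pi_z=L_z\psi(0)+\bar p_z(0)-g(0)/z$.
\item $\Pi_z$ is concave in $\psi$ for $z\ge0$. For $z>0$,
\[
 |\Pi_z[\psi+h]-\Pi_z[\psi]|\le|\Lambda h(0)|+2\|h\|_\infty/z .
\]
\item If $\psi$ is a surface and $z\ge0$, then $\lambda\mapsto\PP(\Pi_z\ge\lambda)$ is log-concave on $\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
Identity (ii) is a rearrangement of \eqref{eq:pbar}, and it gives the limit in (i). The monotonicity holds because $g\ge0$ and $P_z(x)/z$ decreases in $z$. Property (iii) follows from Lemma \ref{lem:sol}(ii).

For (iv) we use Borell's theorem \cite{Borell} that Gaussian measures are log-concave: $\PP(E'')\ge\PP(E)^a\,\PP(E')^{1-a}$ whenever $0<a<1$ and $E''\supset aE+(1-a)E'$. By (iii), this applies to the superlevel sets of $\Pi_z$.
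\end{proof}

In particular $(\Pi_z)_+\ge p(0)$. For a surface, we measure the difference by
\[
 \theta_z[\psi]=\frac{\EE(\Pi_z)_+}F-1\ge0 .
\]
We will often use that, for nonnegative random variables,
\begin{equation}\label{eq:tails}
 \int_0^\infty|\PP(Y>\lambda)-\PP(Y'>\lambda)|\,d\lambda\le\EE|Y-Y'| .
\end{equation}
We also note a scaling symmetry. Replacing $\psi$ by $ab\,\psi(\cdot/b)$, $F$ by $aF$ and $z$ by $bz$ multiplies $p(0)$, $\Pi_z$ and $\sigma$ by $a$, and divides wavenumbers by $b$.

\subsection{Extrapolation of log-concave tails}
The next lemma converts information on positive pressures into information on the contact area and on points close to contact.

\begin{lem}\label{lem:LC}
There are $\e_0>0$ and $K_0\ge1$ with the following property. Let $\rho^*=\upsilon_a*\gamma_v$ with $a,v\ge0$ and $a^2+v=1$. Let $f\colon\RR\to[0,\infty)$ be nonincreasing and log-concave, with $2\int_0^\infty|f-\rho^*|\le\e\le\e_0$. Then
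\[
 \left|\frac{f(0)}{\rho^*(0)}-1\right|\le K_0\sqrt\e,\qquad 2f(-\lambda)\le K_0e^{K_0\lambda}\ \ (\lambda\ge0),\qquad 2\int_0^\infty\lambda f(\lambda)\,d\lambda\le K_0 .
\]
\end{lem}

\begin{proof}
On $[0,\frac12]$ the functions $\rho^*$ are uniformly Lipschitz and lie between two positive constants. This is clear if $v\ge\frac12$, and otherwise it follows from $a\ge0.7$. Averaging over intervals of length $\sqrt\e$ and using the monotonicity of $f$, we get $|f-\rho^*|\le C\sqrt\e$ on $[\sqrt\e,\frac14]$.

Log-concavity gives
\[
 f(\sqrt\e)\le f(0)\le\frac{f(\sqrt\e)^2}{f(2\sqrt\e)},\qquad f(-\lambda)\le f(0)\Bigl(\frac{f(0)}{f(1/4)}\Bigr)^{4\lambda},
\]
and the first two claims follow. Since $\int_0^\infty f\le1$, there is a universal $\lambda_0$ with $f(\lambda_0)\le f(0)/2$. Then $f(\lambda)\le f(0)2^{-\lambda/\lambda_0}$ for $\lambda\ge\lambda_0$, which gives the third.
\end{proof}

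\section{Adding one block of scales}\label{sec:step}

We use two standard facts about a centred Gaussian field $\phi$; see \cite{Bogachev}. The first is the Cameron--Martin formula: if $\ell$ is a linear functional of $\phi$ and $h(x)=\EE[\ell\phi(x)]$, then
\[
 \EE[e^\ell\Phi(\phi)]=e^{\EE\ell^2/2}\,\EE\,\Phi(\phi+h)\qquad\text{for measurable }\Phi\ge0 .
\]
The second is Gaussian concentration. If $\phi$ is stationary and $|\Phi(\phi+h)-\Phi(\phi)|\le\|h\|_\infty$ for all bounded $h\in\X$, then
\[
 \PP(\Phi<\EE\Phi-r)\le\exp\bigl(-r^2/(2\,\EE\phi(0)^2)\bigr).
\]

\begin{prop}\label{prop:step}
For $K\ge1$ and $\e>0$ there is $\delta_1>0$ with the following property. Let $0<\delta\le\delta_1$ and $F,k>0$, and let $\phi,\chi$ be independent surfaces such that:
\begin{enumerate}[label=\textup{(A.\arabic*)},ref=A.\arabic*]
\item\label{A1} $\nu_\phi$ has mass at most $K$, and $\int\min(1,r/k)\,\nu_\phi(dr)\le\delta^2$;
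\item\label{A2} $\nu_\chi$ is carried by $[k,\infty)$, has mass $t\in[1/K,K]$, and $\nu_\chi([r,2r])\le\delta^2$ for all $r$;
\item\label{A3} $\theta:=\theta_{1/k}[\phi]\le1$, and $\PP(\Pi_{1/k}[\phi]\ge-\lambda)\le KFe^{K\lambda}$ for all $\lambda\ge0$.
\end{enumerate}
Then
\begin{equation}\label{eq:step}
 \|\rho[\phi+\chi]-\rho[\phi]*\gamma_t\|_{L^1}\le2\theta+\e .
\end{equation}
If moreover $\nu_\chi$ is carried by $[k,k']$ with $k'<\infty$, then $\theta_{1/k'}[\phi+\chi]\le\e$.
\end{prop}

The last bound does not involve $\theta$. This is what allows the proposition to be iterated.

\begin{proof}
By scaling we may take $k=1$. Write $\psi=\phi+\chi$, $\Pi=\Pi_1[\phi]$ and $p=p[\psi](0)$. Constants $C$ depend only on $K$, and $\delta\le1$.

\emph{Step 1: The coarse field.} Let $w(x)=1+x$ for $x\ge0$ and $w(x)=e^{2Kx}$ for $x<0$. By \eqref{A3},
\begin{equation}\label{eq:w}
 \EE w(\Pi)=\EE\Pi_++\int_0^\infty2Ke^{-2K\lambda}\,\PP(\Pi\ge-\lambda)\,d\lambda\le CF .
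\end{equation}
Let $0<y\le\delta$, $\ell=L_y\phi(0)$ and $h(x)=\EE[\ell\phi(x)]$. From \eqref{eq:omega} and \eqref{A1} we get
\[
 \EE\ell^2\le\delta^2,\qquad|\Lambda h(0)|\le\delta^2,\qquad\|h\|_\infty\le Ky/2 .
\]
By Lemma \ref{lem:Pi}(iii), adding $\pm h/\delta$ to $\phi$ changes $\Pi$ by at most $K+1$. Since $\log w$ is Lipschitz, the Cameron--Martin formula and \eqref{eq:w} yield
\begin{equation}\label{eq:CM}
 \EE\bigl[e^{|L_y\phi(0)|/\delta}\,w(\Pi)\bigr]\le CF\qquad\text{for }0<y\le\delta .
\end{equation}

\emph{Step 2: The effect of $\chi$ on the gap.} For fixed $\phi$, the function $\Phi(\chi)=P_1g[\phi+\chi](0)$ is convex and $2$-Lipschitz in the supremum norm. Convexity and the symmetry of $\chi$ give $\EE[\Phi\mid\phi]\ge\Phi(0)$. Summing \eqref{A2} over octaves gives $\EE\chi(0)^2\le\frac43\delta^2$. By concentration, $e_0=(\Phi(0)-\Phi(\chi))_+$ satisfies
\begin{equation}\label{eq:e0}
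 \PP(e_0>r\mid\phi)\le e^{-r^2/(11\delta^2)} .
\end{equation}
Put $Z=\Lambda\chi(0)+e_0$. By the definition of $\Pi_1$ and Lemma \ref{lem:Pi}(i),
\begin{equation}\label{eq:dom}
 \Pi_y[\psi]\le\Pi_1[\psi]\le\Pi+Z\qquad\text{for }0\le y\le1 .
\end{equation}
In particular $p\le(\Pi+Z)_+$. Since $\EE[e^{4KZ}\mid\phi]\le C$, we also have
\begin{equation}\label{eq:cond}
 \EE[(\Pi+Z)_+^2\mid\phi]+\PP(\Pi+Z\ge0\mid\phi)\le Cw(\Pi)^2 .
\end{equation}

\emph{Step 3: Domination by an absorbed Brownian motion.} Fix $\eta\in(0,1)$ and an integer $N\ge2$. Split $\chi=\chi_1+\dots+\chi_N$ into independent surfaces, where $\nu_{\chi_i}$ has mass $t/N$ and is carried by $[k_{i-1},k_i]$, with $1=k_0\le k_1\le\dots\le k_N\le\infty$. Atoms of $\nu_\chi$ are divided if necessary. After enlarging the probability space, there is a Brownian motion $B$, independent of $\phi$, with
\[
 B_{it/N}=\Lambda(\chi_1+\dots+\chi_i)(0),\qquad i=1,\dots,N .
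\]
By \eqref{A2}, $t/N\le\delta^2(1+\log_2k_1)$. So if $\delta$ is small in terms of $N$ and $K$, then $y_i:=1/k_i\le\delta$ for $1\le i<N$. By \eqref{eq:omega}, the centred Gaussian variables $X_i=(\Lambda\chi-L_{y_i}\chi)(0)-B_{it/N}$ satisfy
\[
 \EE X_i^2\le\int\min(r/k_i,\,k_i/r)^2\,\nu_\chi(dr)\le3\delta^2 .
\]
Define
\[
 e_1=e_0+\max_{i<N}|X_i|+\max_{\substack{a,a'\in[0,t]\\|a-a'|\le t/N}}|B_a-B_{a'}|,\qquad e_2=\max_{i<N}|L_{y_i}\phi(0)| .
\]

Suppose that $g[\psi](0)=0$. Then Lemma \ref{lem:Pi}(ii), \eqref{eq:pbar} and \eqref{eq:dom} give
\[
 0\le\Pi_{y_i}[\psi]-L_{y_i}\psi(0)\le\Pi+e_0+B_{it/N}+X_i-L_{y_i}\phi(0).
\]
Hence $\Pi+B_a+e_1+e_2\ge0$ for all $a\in[0,t]$, while $p\le\Pi+B_t+e_0$. Let $Y=(\Pi+\eta)_+$ and define $Y^t$ by \eqref{eq:abs}. We have shown that $p\le Y^t$ if $e_1,e_2<\eta/2$. This inequality is trivial when $g[\psi](0)>0$, so in all cases
\[
 (p-Y^t)_+\le(\Pi+Z)_+\bigl(\one_{\{e_1\ge\eta/2\}}+\one_{\{e_2\ge\eta/2\}}\bigr).
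\]
We condition on $\phi$ and apply the Cauchy--Schwarz inequality, followed by \eqref{eq:cond}, \eqref{eq:w} and \eqref{eq:CM}. The result is
\[
 \EE(p-Y^t)_+\le CF\Bigl(\sup_\phi\PP(e_1\ge\eta/2\mid\phi)^{1/2}+Ne^{-\eta/(2\delta)}\Bigr).
\]
Choose first $N$ large and then $\delta$ small, in terms of $\eta$ and $K$ only. By \eqref{eq:e0} and the continuity of $B$, the right-hand side is then at most $\eta F$.

\emph{Step 4: Balance of forces.} By \eqref{eq:refl} and \eqref{A3},
\[
 \EE Y^t=\EE Y\le\EE\Pi_++\eta\,\PP(\Pi\ge-\eta)\le(1+\theta+C\eta)F .
\]
Since $\EE p=F$, we obtain
\[
 \EE|p-Y^t|=\EE Y^t-F+2\,\EE(p-Y^t)_+\le(\theta+C\eta)F .
\]
Since $Y\ge p[\phi](0)$, we also have $\EE|Y-p[\phi](0)|\le(\theta+C\eta)F$. Now \eqref{eq:tails} and \eqref{eq:refl} bound the left-hand side of \eqref{eq:step} by $2\theta+C\eta$. Choosing $\eta$ small proves \eqref{eq:step}.

\emph{Step 5: The bound on $\theta_{1/k'}$.} Let $z=1/k'$. We may take $k_1\le k'$, so that $z\le\delta$. By Lemma \ref{lem:Pi}(ii) and \eqref{eq:dom},
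\[
 (\Pi_z[\psi])_+\le\bar p_z(0)+\bigl(|L_z\chi(0)|+|L_z\phi(0)|\bigr)\one_{\{\Pi+Z\ge0\}} .
\]
The first term has mean $F$. By \eqref{eq:omega} and \eqref{A2}, $\EE(L_z\chi(0))^2\le\delta^2$. So by \eqref{eq:cond} the second term has mean at most
\[
 C\,\EE\bigl[(\delta+|L_z\phi(0)|)\,w(\Pi)\bigr],
\]
which is at most $C\delta F$ by \eqref{eq:CM}. Thus $\theta_z[\psi]\le C\delta$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Persson's regime}

\begin{proof}[Proof of Theorem \ref{thm:P}]
It suffices to prove the bound on $\rho$, for $\e\le\min(1,\e_0/2)$. Indeed, the bound on $A$, with error $K_0\sqrt\e$, then follows from Lemma \ref{lem:LC} applied to $f(\lambda)=\PP(\Pi_0\ge\lambda)/2F$ in units where $F^2+\sigma^2=1$. Write $\delta=\delta(\psi,F)$, and assume $\delta^2\le\frac12$.

\emph{Step 1: Truncations.} For $0<t<\sigma^2$ let $k(t)=\inf\{r:\nu([0,r])\ge t\}$. Let $\psi_t$ be the surface whose spectral measure is $S$ on $\{|\xi|<k(t)\}$, zero on $\{|\xi|>k(t)\}$, and a multiple of $S$ on the remaining circle, chosen so that the mean square slope is $t$. Put $\psi_{\sigma^2}=\psi$ and $k(\sigma^2)=\infty$.

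For $t<t'$, the surface $\psi_{t'}$ has the law of $\psi_t$ plus an independent surface with slope spectrum in $[k(t),k(t')]$. For $r\le k(t)$ we have $\nu([0,r))\le t$. The definition of $\delta$ therefore gives
\begin{equation}\label{eq:oct}
 \nu_{\psi_t}([r,2r])\le2\delta^2(F^2+t)\qquad\text{for all }r>0 .
\end{equation}
Let $d(t)=\|\rho[\psi_t]-\upsilon_F*\gamma_t\|_{L^1}$ and, for $t<\sigma^2$, $\theta(t)=\theta_{1/k(t)}[\psi_t]$.

For the surface $\psi_t$ we have $p(0)\le q(0)_+$ and $\EE|q(0)-F|\le\sqrt t$. Hence $\EE|p(0)-F|\le2\sqrt t$. Since $\Pi_z\le q(0)$ and $\|\upsilon_F*\gamma_t-\upsilon_F\|_{L^1}\le\sqrt t/F$, we get
\begin{equation}\label{eq:base}
 d(t)\le3\sqrt t/F,\qquad\theta(t)\le\sqrt t/F .
\end{equation}
This proves the theorem if $\sigma\le\e F/3$. From now on let $\sigma>\e F/3$.

\emph{Step 2: Choice of the blocks.} Fix $M\ge2$ with $(K_0+1)\sqrt{2/(M-1)}\le\e/2$, and put $K=\max(K_0,M,20/\e^2)$. Let $n\ge1$ be the least integer with $M^{1-n}\sigma^2\le MF^2$, and set
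\[
 t_0=(\e F/10)^2,\qquad t_j=M^{j-n}\sigma^2\quad(1\le j\le n).
\]
Note that $t_1>F^2$ if $n\ge2$.

To pass from $t_j$ to $t_{j+1}$ we choose units in which $F^2+t_j=1$. We take $\phi=\psi_{t_j}$, $k=k(t_j)$ and $\phi+\chi=\psi_{t_{j+1}}$. The mass $t=t_{j+1}-t_j$ lies in $[\e^2/20,M]$, and $t\ge(M-1)/2$ if $j\ge1$. By \eqref{eq:oct}, assumptions \eqref{A1} and \eqref{A2} hold with $2\sqrt M\delta$ in place of $\delta$. We choose $\delta_0$ so that $2\sqrt M\delta_0\le\delta_1(K,\e/10)$.

\emph{Step 3: Induction.} We claim that $d(t_j)\le\e$ for $j\le n$, and that $\theta(t_j)\le\e/10$ for $j<n$.

For $j=0$, \eqref{eq:base} gives $d(t_0)\le3\e/10$ and $\theta(t_0)\le\e/10$. Assumption \eqref{A3} holds because $KF\ge1$. Proposition \ref{prop:step} gives $d(t_1)\le6\e/10$ and, if $n\ge2$, $\theta(t_1)\le\e/10$.

Suppose that the claim holds for some $j$ with $1\le j<n$. Let $\rho^*=\upsilon_F*\gamma_{t_j}$ and $f(\lambda)=\PP(\Pi_{1/k}[\phi]\ge\lambda)/2F$. Then $f\ge\rho[\phi]$ on $(0,\infty)$, and
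\[
 2\int_0^\infty|f-\rho^*|\le\theta(t_j)+d(t_j)\le\e_0 .
\]
Lemma \ref{lem:LC} gives \eqref{A3}, as well as $\int|\lambda|\,\rho[\phi](\lambda)\,d\lambda\le K_0$. The first absolute moment of $\rho^*$ is at most $1$. Comparing both $\rho[\phi]*\gamma_t$ and $\rho^**\gamma_t$ with $\gamma_t$, we find
\[
 \|(\rho[\phi]-\rho^*)*\gamma_t\|_{L^1}\le(K_0+1)\|\gamma_t'\|_{L^1}\le\frac{K_0+1}{\sqrt t}\le\frac\e2 .
\]
Proposition \ref{prop:step} now gives $d(t_{j+1})\le3\e/10+\e/2\le\e$ and, if $j+1<n$, $\theta(t_{j+1})\le\e/10$. The case $j=n$ of the claim is the required bound.
\end{proof}

\subsection{Convergence of contact forces at a high peak}
In this subsection and the next, $c$ is the covariance of a surface satisfying \eqref{eq:iso}. By scaling we assume that $c(0)=1$ and $\nabla^2c(0)=-I$, that is, $\sigma^2=2$. We have $c(x)<1$ for $x\ne0$, since otherwise $c$ would be periodic in the direction of $x$.

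We recall Hertz's solution \cite{Johnson}. For $f(x)=d-\frac12|x-x_0|^2$, the pressure
\[
 p_{\rm H}(x)=\frac4\pi\bigl(d-|x-x_0|^2\bigr)_+^{1/2}
\]
satisfies $\Gamma*p_{\rm H}=f$ where $|x-x_0|^2\le d$, and $\Gamma*p_{\rm H}>f$ elsewhere.

\begin{lem}\label{lem:hertz}
Let $p_n\ge0$ be continuous and supported in a fixed disc, and let $V_n=\Gamma*p_n$. Let $f_n\to f$ in $C^2_{\rm loc}$, with $f$ as above. Assume that $V_n\ge f_n$ on discs $D_{R_n}$ with $R_n\to\infty$, with equality on $\{p_n>0\}$. Then $p_n\to p_{\rm H}$ and $V_n\to\Gamma*p_{\rm H}$ uniformly.
\end{lem}

\begin{proof}
The potentials $V_n$ are uniformly bounded on the supports of $p_n$. By the maximum principle, their harmonic extensions are uniformly bounded in $\RR^3$. By \eqref{eq:caf}, the $p_n$ are bounded in $C^\alpha$. Any uniform limit $p'$ satisfies $\Gamma*p'\ge f$, with equality on $\{p'>0\}$. Hence $\int(p'-p_{\rm H})\,\Gamma*(p'-p_{\rm H})\le0$. As $\Gamma$ is positive definite, $p'=p_{\rm H}$.
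\end{proof}

The next lemma is deterministic. It expresses the pressure at the origin through the amount by which the peak can be lowered before contact is lost.

\begin{lem}\label{lem:peak}
Let $F_n\to0$, $s_n\to\infty$ and $r_0>0$. Let $\psi_n\in\X$, and let $u_n,p_n,g_n$ solve \eqref{eq:sig} with load $F_n$. Assume that $g_n(0)=0$ and
\begin{equation}\label{eq:good}
 \psi_n/s_n\to c\ \text{ in }C^2_{\rm loc},\qquad\|u_n/s_n-1\|_*\to0,\qquad\sup_ns_n^2\,\bigl|\{g_n=0\}\cap D_{r_0}\bigr|<\infty .
\end{equation}
Then $\tau_n:=\sup\{t\ge0:g[\psi_n-tc/s_n](0)=0\}$ is bounded for large $n$, and $p_n(0)-\frac4\pi\sqrt{\tau_n}\to0$.
\end{lem}

\begin{proof}
We mostly drop the index $n$, and we may pass to subsequences. For fixed $t\ge0$, a superscript $t$ refers to the obstacle $\psi^t=\psi-tc/s$. It is omitted when $t=0$. Since $|u^t-u|\le t/s$, the first two conditions in \eqref{eq:good} also hold for $\psi^t$.

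Note that contact at the origin persists when $ac$ with $a\ge0$ is added to an obstacle. Indeed, the solution increases by at most $a=ac(0)$.

\emph{Step 1: Separation of the far field.} We have $u^t\ge P_1u^t-F$, and $P_1u^t/s\to1$ locally uniformly. On the other hand, $\psi^t/s\to c$, and $c<1$ away from the origin. Therefore, for any fixed $0<r<R$ and large $n$,
\begin{equation}\label{eq:annulus}
 g^t>0\quad\text{on }D_R\setminus D_r .
\end{equation}
Let $Q^t=\int_{D_1}p^t$, $V^t=\Gamma*(p^t\one_{D_1})$ and $G^t=u^t-V^t$. Then $\|V^t\|_*\le CQ^t$, and $\Lambda G^t=-F$ in $D_2$.

Fix $b\in C_c^\infty(D_2)$ with $b=1$ on $D_1$. Then $\int\Lambda b=0$, $|\Lambda b|\le CP_1$, and
\begin{equation}\label{eq:force}
 Q^t=F\int b+\int(u^t-s)\,\Lambda b .
\end{equation}
So $Q^t=o(s)$, and $\|G^t/s-1\|_*\to0$.

If $G\in\Y$ and $\Lambda G$ equals a constant $a$ in $D_2$, then $P_{|z|}G+a|z|$ is harmonic in the ball of radius $2$ in $\RR^3$. Interior estimates give
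\begin{equation}\label{eq:interior}
 \|G\|_{C^2(D_1)}\le C(\|G\|_*+|a|).
\end{equation}
Hence $f^t:=\psi^t-G^t$ satisfies $f^t/s\to c-1$ in $C^2(D_1)$. In $D_1$ we have $V^t-f^t=g^t$. The contact points in $D_1$ thus lie in $\{f^t\ge0\}$.

\emph{Step 2: The size of the spot.} For large $n$, the function $f=f^0$ has a unique maximum point $x_n$ in $D_1$, and $x_n\to0$. Its maximum $d_n$ satisfies $d_n\ge f(0)=V(0)\ge0$ and $d_n=o(s)$. For some $c_0>0$,
\begin{equation}\label{eq:quad}
 f(x)\le d_n-c_0s\,|x-x_n|^2\qquad\text{in }D_1 .
\end{equation}
Put $a_n=\sqrt{d_n/s}$. If $d_n>0$, then $f(x_n+a_nx)/d_n\to1-\frac12|x|^2$ in $C^2_{\rm loc}$. By \eqref{eq:quad}, Lemma \ref{lem:hertz} applies to the pressures $(a_n/d_n)(p\one_{D_1})(x_n+a_nx)$. It shows that $p>0$ on $D_{a_n/2}(x_n)$ and that $Q\le Ca_nd_n$.

The last condition in \eqref{eq:good} now gives $a_n\le C/s$. Since the origin is a contact point, \eqref{eq:quad} gives $|x_n|\le Ca_n$. Thus
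\begin{equation}\label{eq:size}
 d_n\le C/s,\qquad|x_n|\le C/s,\qquad Q\le C/s^2 .
\end{equation}
If $d_n=0$, then $x_n=0$ and $Q=0$, so \eqref{eq:size} holds as well. Along a subsequence, $sd_n\to d$ and $sx_n\to x_0$.

\emph{Step 3: The far field does not react.} Let $\eta,r>0$, and choose $R$ with $|c|\le\eta$ outside $D_R$. The function $h=\eta+\min(1,r/|x|)$ satisfies $P_zh\le h$ for all $z$. By \eqref{eq:annulus}, for large $n$ we have $h\ge|c|$ on the contact sets of both $u$ and $u^t$. Applying Lemma \ref{lem:sol}(i) to the supersolutions $u^t+th/s$ and $u+th/s$ gives
\[
 s\,|u^t-u|\le th .
\]
As $\eta$ and $r$ are arbitrary, $s\|u^t-u\|_*\to0$. By \eqref{eq:force} and \eqref{eq:size}, $sQ^t\to0$. Hence $s\|G^t-G\|_*\to0$. Since $\Lambda(G^t-G)=0$ in $D_2$, estimate \eqref{eq:interior} gives $s(G^t-G)\to0$ in $C^2(D_1)$.

\emph{Step 4: Conclusion.} By Steps 2 and 3,
\[
 s\,f^t(x/s)\to d-t-\tfrac12|x-x_0|^2\qquad\text{in }C^2_{\rm loc}.
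\]
By \eqref{eq:quad}, the pressures $(p^t\one_{D_1})(x/s)$ are supported in a fixed disc. Put $\tau=d-|x_0|^2$. Lemma \ref{lem:hertz} shows that
\[
 p^t(0)\to\frac4\pi(\tau-t)_+^{1/2},
\]
and that $g^t(0)>0$ for large $n$ if $t>\tau$. Taking $t=0$ gives $\tau\ge0$ and $p(0)\to\frac4\pi\sqrt\tau$. For large $n$ the origin is in contact if $t<\tau$, and out of contact if $t>\tau$. So $\tau_n\to\tau$.
\end{proof}

\subsection{The regime of vanishing load}

\begin{proof}[Proof of Theorem \ref{thm:BGT}]
Let $s=\sqrt{2\log(1/F)}$ and $\PP_*=\PP(\,\cdot\mid g(0)=0)$. We use the usual decomposition at a high point \cite{Adler},
\[
 \psi=Zc+\tilde\psi,
\]
where $Z=\psi(0)$ is standard normal and independent of $\tilde\psi$. Steps 1--3 verify \eqref{eq:good} under $\PP_*$.

Since $p(0)\le q(0)_+$, H\"older's inequality gives $F\le A^{1-1/m}\|q(0)\|_{L^m}$ for every $m>1$. Hence
\begin{equation}\label{eq:Alow}
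 A\ge F^{1+o(1)} .
\end{equation}
In particular, an event of probability $O(F^a)$ with $a>1$ has $\PP_*$-probability $o(1)$.

\emph{Step 1: The level of the displacement.} We show that for fixed $\e\in(0,\frac12)$ and small $F$,
\begin{equation}\label{eq:level}
 \EE\bigl((1-2\e)s-u(0)\bigr)_+\le F^2 .
\end{equation}
Choose $\eta>0$ with $\e^2/(16\eta)\ge6$ and $(1-\frac34\e)^2/(1-\eta)<1-\e$. Choose $R$ with $|c|\le\eta$ outside $D_R$. Let $X_j$ be a random walk from the origin, independent of $\psi$, whose steps have density $P_{2R}$. Put $n=\lfloor1/F\rfloor$ and $m=\lceil F^{-1+\e}\rceil$.

We have $\PP(|X_{i+j}-X_i|\le R)\le1/(8j^2)$. So among $2m$ consecutive positions, the expected number of pairs within distance $R$ is at most $m/2$. With probability at least $\frac12$ there are at most $m$ such pairs, and deleting one point of each leaves $m$ points at mutual distances greater than $R$. Disjoint blocks of $2m$ steps give independent trials. Outside an event of probability $2^{-\lfloor n/2m\rfloor}$, the positions $X_1,\dots,X_n$ therefore include $m$ such points.

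The values of $\psi$ at these points have correlations at most $\eta$. By Slepian's inequality \cite{Slepian}, their maximum is stochastically larger than $\sqrt\eta N_0+\sqrt{1-\eta}\max_{1\le i\le m}N_i$, where the $N_i$ are independent standard normal variables. Our choice of $\eta$ gives, for some $c_0>0$,
\[
 \PP\bigl(\sqrt\eta N_0\le-\tfrac14\e s\bigr)\le F^6,\qquad\PP\Bigl(\sqrt{1-\eta}\max_{1\le i\le m}N_i\le(1-\tfrac34\e)s\Bigr)\le\exp(-F^{-c_0}).
\]
So the event $\mathcal N=\{\max_{j\le n}\psi(X_j)\le(1-\e)s\}$ has probability at most $2F^6$.

Given $\psi$, the process $u(X_j)-2RFj$ is a supermartingale. Stop it when $\psi(X_j)>(1-\e)s$ for the first time, or at time $n$. As $u\ge\psi$, this gives
\[
 (1-\e)s-2R-u(0)\le\EE\bigl[(s+|\psi(X_n)|)\one_{\mathcal N}\mid\psi\bigr].
\]
The right-hand side has mean at most $\sqrt2(s+1)F^3$, and \eqref{eq:level} follows.

\emph{Step 2: The shape of the peak.} By \eqref{eq:level} and stationarity, $\|((1-2\e)s-u)_+\|_*\le1$ outside an event of probability $F^2$. If this bound holds and $g(0)=0$, then
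\[
 Z=u(0)\ge P_1u(0)-F\ge(1-2\e)s-2
\]
and
\[
 \|u/s-1\|_*=2\|(1-u/s)_+\|_*+\frac{P_1u(0)}s-1\le4\e+\frac{Z+3}s-1 .
\]
Moreover $\PP(Z>(1+\e)s)\le F^{(1+\e)^2}$. By \eqref{eq:Alow}, $Z/s\to1$ and $\|u/s-1\|_*\to0$ in $\PP_*$-probability.

For fixed $R$, the norm $\|\tilde\psi\|_{C^2(D_R)}$ has Gaussian tails by Fernique's theorem \cite{Bogachev}. So for some $c_0=c_0(R)>0$ and all $\e'\in(0,1)$,
\[
 \PP\bigl(Z\ge(1-\e')s,\ \|\tilde\psi\|_{C^2(D_R)}>\e s\bigr)\le CF^{(1-\e')^2+c_0\e^2}.
\]
The exponent exceeds $1$ if $\e'$ is small. Hence $\psi/s\to c$ in $C^2_{\rm loc}$, in $\PP_*$-probability.

\emph{Step 3: The area of the spot.} The set of obstacles with $g(0)=0$ is convex and invariant under $\psi\mapsto\psi(-\,\cdot)$. By Borell's theorem, the function $y\mapsto\PP(g(0)=0\mid\nabla\psi(0)=y)$ is log-concave, and it is even. It is therefore nonincreasing along rays from the origin. Applying Chebyshev's correlation inequality on each ray gives
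\[
 \EE_*|\nabla\psi(0)|^2\le\EE|\nabla\psi(0)|^2=2 .
\]

Choose $r_0$ with $-\nabla^2c\ge\frac34I$ on $D_{2r_0}$, and let $M,M'>0$. Call a point $x$ \emph{regular} if $g(x)=0$, $|\nabla\psi(x)|\le M$, and $-\nabla^2\psi\ge\frac s2I$ on $D_{2r_0}(x)$. By the last estimate and Step 2, the origin is regular with $\PP_*$-probability at least $1-2/M^2-o(1)$.

Let $J(x,y)$ be the indicator of the following event: $x$ is regular, $|\{g=0\}\cap D_{r_0}(x)|>M'/s^2$, $|x-y|<r_0$, and $g(y)=0$. By stationarity,
\[
 \EE\int J(0,y)\,dy=\EE\int J(x,0)\,dx .
\]
By uniform concavity, any two regular points of $D_{r_0}$ are within distance $4M/s$ of each other. The right-hand side is thus at most $16\pi M^2A/s^2$. Consequently
\[
 \PP_*\bigl(0\text{ is regular and }|\{g=0\}\cap D_{r_0}|>M'/s^2\bigr)\le16\pi M^2/M' .
\]
Taking first $M$ and then $M'$ large shows that $s^2|\{g=0\}\cap D_{r_0}|$ is tight under $\PP_*$ as $F\to0$.

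\emph{Step 4: The law of the pressure.} Given $\tilde\psi$, contact at the origin occurs exactly when $Z\ge Z_*$, for a threshold $Z_*=Z_*(\tilde\psi)$. This follows from the persistence of contact noted in the proof of Lemma \ref{lem:peak}. Put $\tau=s(Z-Z_*)$. We claim that for every $\e>0$,
\begin{equation}\label{eq:final}
 \PP_*\Bigl(\tau>s\ \text{ or }\ \bigl|p(0)-\tfrac4\pi\sqrt\tau\bigr|>\e\Bigr)\to0 .
\end{equation}
Otherwise, by Steps 2 and 3, we could choose loads $F_n\to0$ and realizations $\psi_n$ in these events that satisfy \eqref{eq:good}. This would contradict Lemma \ref{lem:peak}.

By \eqref{eq:final} and Step 2, $Z_*/s\to1$ in $\PP_*$-probability. Under $\PP_*$ and given $\tilde\psi$, the variable $Z$ is standard normal conditioned on $Z\ge Z_*$. Hence $\tau$ converges in law to a standard exponential variable. By \eqref{eq:final},
\[
 \PP_*(p(0)\ge\lambda)\to e^{-\pi^2\lambda^2/16}\qquad\text{for }\lambda\ge0 .
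\]
These tail functions are log-concave and equal to $1$ at zero. So they are dominated by a common exponential, and the convergence also holds in $L^1(0,\infty)$. Therefore
\[
 \frac FA=\EE_*\,p(0)\to\frac2{\sqrt\pi},\qquad\rho\to\gamma_{8/\pi^2}\ \text{ in }L^1(\RR).
\]
As $\sigma=\sqrt2$, this is the assertion.
\end{proof}

\subsection{The crossover}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Choose units in which $4\sigma_0^2/\pi^2=1$. We apply Proposition \ref{prop:step} with $k=k_F$ and $\chi=\chi_F$. Assumptions \eqref{A1} and \eqref{A2} hold with a fixed $K$ and with $\delta\to0$. It remains to verify \eqref{A3} with $\theta\to0$.

Let $\Pi=\Pi_{1/k}[\phi]$, $p=p[\phi](0)$ and $\ell=L_{1/k}\phi(0)$. By \eqref{eq:omega}, $\ell$ has standard deviation at most $C_1/k$, with $C_1$ depending only on $\phi$. Put
\[
 \beta=3C_1\sqrt{2\log(1/F)}/k .
\]
Then $\beta\to0$ and $\EE(|\ell|-\beta)_+=o(F)$. By Lemma \ref{lem:Pi},
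\[
 (p-\beta)_+\le(\Pi-\beta)_+\le\bar p_{1/k}[\phi](0)+(|\ell|-\beta)_+ .
\]
The right-hand side has mean $F+o(F)$. By Theorem \ref{thm:BGT}, the left-hand side differs from $p$ by at most $\beta\,\PP(p>0)=o(F)$ in mean. Hence $\EE|(\Pi-\beta)_+-p|=o(F)$.

By \eqref{eq:tails} and Theorem \ref{thm:BGT}, the log-concave functions $f(\lambda)=\PP(\Pi\ge\beta+\lambda)/2F$ converge to $\gamma_1$ in $L^1(0,\infty)$. Lemma \ref{lem:LC} gives the tail bound in \eqref{A3}. In turn,
\[
 \EE\Pi_+\le\EE(\Pi-\beta)_++\beta\,\PP(\Pi\ge0)=F+o(F),
\]
so $\theta\to0$.

Proposition \ref{prop:step} now yields $\rho[\psi]\to\gamma_1*\gamma_{\sigma_1^2}=\gamma_v$ in $L^1$. Finally, after rescaling to $v=1$, we apply Lemma \ref{lem:LC} to $\PP(\Pi_0[\psi]\ge\lambda)/2F$. This gives $A/2F\to\gamma_v(0)$, which is the stated limit of $\kappa$.
\end{proof}

\section{Physical considerations}\label{sec:phys}

\subsection{Self-affine surfaces}
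The spectrum used in most simulations is a multiple of
\[
 |\xi|^{-2-2H}\,\one_{\{1\le|\xi|\le\zeta\}}\,d\xi,
\]
with Hurst exponent $H\in(0,1]$ and bandwidth $\zeta>1$. By scaling, $A$ and $\kappa$ depend only on $H$, $\zeta$ and the reduced load $\mu=F/\sigma$. The limit $\zeta\to\infty$ at fixed $\mu$ is the fractal limit studied numerically in \cite{PDM}.

\begin{cor}\label{cor:sa}
\begin{enumerate}[label=(\roman*)]
\item For all $H$ and $\zeta$, we have $\lim_{\mu\to0}\kappa=\sqrt{2\pi}$.
\item For $H=1$ and all $\mu>0$, we have $\lim_{\zeta\to\infty}A=\erf(\mu/\sqrt2)$. In particular
\[
 \lim_{\mu\to0}\,\lim_{\zeta\to\infty}\kappa=\sqrt{8/\pi},\qquad\text{whereas}\qquad\lim_{\zeta\to\infty}\,\lim_{\mu\to0}\kappa=\sqrt{2\pi}.
\]
\item Persson's formula becomes exact as $H\uparrow1$, uniformly in the reduced load:
\[
 \lim_{H\uparrow1}\ \sup_{\mu>0}\ \limsup_{\zeta\to\infty}\left|\frac A{\erf(\mu/\sqrt2)}-1\right|=0 .
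\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{thm:BGT}. If $H=1$, each octave has mass at most $\sigma^2\log2/\log\zeta$. So $\delta^2\le\log2/(\mu^2\log\zeta)$, and Theorem \ref{thm:P} gives (ii).

If $H<1$, put $a=2-2H$. For $1\le r\le\zeta$ we have $\nu([0,r])=\sigma^2(r^a-1)/(\zeta^a-1)$. As soon as $\mu^2(\zeta^a-1)\ge1$, it follows that
\[
 F^2+\nu([0,r])\ge\frac{\sigma^2r^a}{\zeta^a-1},\qquad\text{and hence}\qquad\delta^2\le1-2^{-a}\le2(1-H).
\]
Theorem \ref{thm:P} gives (iii).
\end{proof}

\subsection{One distribution with two variances}
In each of the three regimes, the pressure on the contact set at small reduced load has asymptotically the Rayleigh tail $e^{-\lambda^2/2v}$, and $A\sim F\sqrt{2/(\pi v)}$. The regimes differ only in $v$. Roughness that shapes a single Hertzian spot contributes $4/\pi^2$ times its mean square slope to $v$. Finer roughness, spread over many octaves, contributes its full mean square slope. This accounts for the factor $\pi/2$ between the two classical constants.

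The hypotheses of Theorem \ref{thm:cross} are met, for example, by an isotropic surface $\chi_F$ with slope spectrum $\sigma_1^2\,dr/(r\log k)$ on $[k,k^2]$, where $k=\log(1/F)$. As $\sigma_1/\sigma_0$ ranges over $(0,\infty)$, the limit of $\kappa$ takes every value strictly between $\sqrt{8/\pi}$ and $\sqrt{2\pi}$.

\end{document}
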